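\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Maximum of Dyson Brownian motion from the reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borodin, Ferrari, Pr\"ahofer, Sasamoto and Warren that the maximum of GUE Dyson's Brownian motion is distributed as the top particle of a non-colliding system with a wall. The reflection principle expresses the law of the maximum as a Wronskian. In the variable $x^2/2$ this Wronskian is block triangular, and its non-trivial block is the law of the particle in the system with a wall.
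\end{abstract}

\section{Introduction and Results}\label{intro}

Let $X=(X_1,\ldots,X_n)$ be GUE Dyson's Brownian motion \cite{Dyson}, that is, the ordered solution of
\begin{equation}
 dX_i=dB_i+\sum_{j\neq i}\frac{dt}{X_i-X_j},\qquad 1\leq i\leq n,
\end{equation}
driven by independent standard Brownian motions $B_i$. We use its two classical descriptions. If the starting point $x$ has distinct coordinates, then $X$ is the Doob transform, by
\[
 \Delta(x)=\prod_{i<j}(x_j-x_i)=\det\{x_i^{j-1}\},
\]
of $n$ independent Brownian motions killed at their first collision \cite{Grabiner}. For every starting point $x$, the origin included, $X(t)$ can be realized as the ordered spectrum of $\diag(x)+H(t)$, where $H$ is a Hermitian Brownian motion with $H(0)=0$; see \cite{Dyson} and \cite[Section 4.3]{AGZ}.

Dyson's Brownian motions of types $C$ and $D$ are systems of $m$ ordered particles on the half-line \cite{Grabiner,KT}. They solve
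\begin{equation}
 dX_i^{(C,D)}=dB_i+dA_i+\sum_{j\neq i}
 \Biggl(\frac{1}{X_i^{(C,D)}-X_j^{(C,D)}}+\frac{1}{X_i^{(C,D)}+X_j^{(C,D)}}\Biggr)dt,
 \qquad 1\leq i\leq m.
\end{equation}
In type $C$ the wall repels, $dA_i=dt/X_i^{(C)}$. In type $D$ it reflects, $dA_i=\frac12\mathbf{1}_{(i=1)}dL$, with $L$ the local time of the first particle at $0$.

The two types can be treated together. Given $n\geq 1$, put
\[
 m=\lceil n/2\rceil,\qquad r=n-m,\qquad \delta=r-m+1 .
\]
We take type $C$ if $n=2m$, in which case $\delta=1$, and type $D$ if $n=2m-1$, in which case $\delta=0$. Let
\begin{equation}\label{h}
 h(z)=\Delta(z_1^2,\ldots,z_m^2)\prod_{i=1}^m z_i^{\delta}.
\end{equation}
All we need to know about $X^{(C,D)}$ is its entrance law from the origin \cite{KT}: at time $t>0$ the density is proportional to
\begin{equation}\label{entrance}
 h(z)^2e^{-|z|^2/(2t)},\qquad 0<z_1<\cdots<z_m .
\end{equation}
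The short derivation is recalled at the end of Section \ref{wronskian}.

The purpose of this note is to give a direct proof of the following result.

\begin{thm}[Borodin, Ferrari, Pr\"ahofer, Sasamoto and Warren \cite{BFPSW}]\label{main}
Suppose that all particles are at the origin at time $0$. For every $n\geq1$ and $t\geq 0$,
\begin{equation}
 \sup_{0\leq s\leq t}X_n(s)\overset{d}{=}
 \begin{cases}
  X_m^{(C)}(t), & n=2m,\\
  X_m^{(D)}(t), & n=2m-1.
 \end{cases}
\end{equation}
\end{thm}

The proof in \cite{BFPSW} goes through two auxiliary systems of Brownian motions reflected off one another. It uses the representation of the process $X_n$ by Brownian last passage percolation \cite{OY,BJ,Warren}, a time reversal, a determinantal transition density for the reflected system, and an intertwining of semigroups obtained by integrating over interlacing arrays. This approach is developed further in \cite{AOW,FW}.

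Our proof needs no auxiliary process. Write $M=\sup_{0\leq s\leq 1}X_n(s)$ and $\phi(x)=(2\pi)^{-1/2}e^{-x^2/2}$. For integers $j\geq 0$ let
\begin{equation}\label{fg}
 f_j(x)=\int_0^\infty\bigl(\phi(x-y)-\phi(x+y)\bigr)y^j\,dy,
 \qquad g_j(x)=\frac{f_j(x)}{x}.
\end{equation}
For $x>0$, $f_j(x)$ is the $j$th moment at time $1$ of a Brownian motion started at $x$ and killed at $0$. Let $\mathcal{D}=x^{-1}\frac{d}{dx}$, which is differentiation with respect to $u=x^2/2$. The letter $c$ denotes real constants that depend only on $n$ and may change from line to line.

\begin{prop}\label{P1}
If $X$ starts from the origin, then for $a>0$,
\begin{equation}\label{eqP1}
 \mathbb{P}(M\leq a)=c\,a^{n(n+1)/2}\det\{\mathcal{D}^ig_j(a)\}_{0\leq i,j\leq n-1}.
\end{equation}
\end{prop}

\noindent
We prove this in Section \ref{wronskian} by writing down the Karlin--McGregor formula below a barrier and letting the starting points merge. The method is standard for extremes of non-colliding paths, see \cite{SMCR,KIK,IK}. A Fredholm determinant for the same probability, which allows drifts, is given in \cite{Rahman}. The point of \eqref{eqP1} is the use of $\mathcal{D}$ and $g_j$ in place of $d/dx$ and $f_j$, since in this form the determinant can be read off.

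\begin{prop}\label{P2}
For $a>0$,
\begin{equation}\label{eqP2}
 a^{n(n+1)/2}\det\{\mathcal{D}^ig_j(a)\}_{0\leq i,j\leq n-1}
 =c\int_{0<z_1<\cdots<z_m<a}h(z)^2e^{-|z|^2/2}\,dz .
\end{equation}
\end{prop}

\noindent
The proof is in Section \ref{evaluation}. It also explains why the number of particles is halved. The reflection principle replaces $y^j$ by its odd extension to the line. For odd $j$ this changes nothing, so only the $m$ even powers among $1,y,\ldots,y^{n-1}$ feel the barrier.

The closest earlier computation that we know of is due to Yalanda and Zalduendo \cite{YZ}. They find the limit law of the maximum of non-intersecting Brownian bridges over a short initial interval, which by Brownian scaling and \eqref{entrance} amounts to Theorem \ref{main}. They too reduce a determinant of size $n$ to one of size $m$. Their argument starts from a Fredholm determinant formula for path probabilities, and the reduction uses explicit matrix factorizations that are verified through a series of Hermite polynomial identities. Here the reduction rests on one integration by parts. Unlike \cite{BFPSW}, we obtain no additional information about the reflected systems.

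\begin{proof}[Proof of Theorem \ref{main}]
The case $t=0$ is trivial, and by Brownian scaling we may take $t=1$. Propositions \ref{P1} and \ref{P2}, together with \eqref{entrance}, give
\[
 \mathbb{P}(M\leq a)=c\,\mathbb{P}\bigl(X_m^{(C,D)}(1)\leq a\bigr),\qquad a>0 .
\]
Letting $a\to\infty$ shows that $c=1$. Both variables are non-negative, so their laws agree.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{wronskian}

We recall two facts about determinants. The first is Andr\'eief's identity \cite{Andreief}: if the products $p_iq_j$, $1\leq i,j\leq N$, are integrable on an interval $I$, then
\begin{equation}\label{andreief}
 \int_{y\in I^N,\ y_1<\cdots<y_N}\det\{p_i(y_l)\}\det\{q_j(y_l)\}\,dy
 =\det\Bigl\{\int_I p_i(y)q_j(y)\,dy\Bigr\}.
\end{equation}
The second is that, for functions $G_0,\ldots,G_{N-1}$ smooth near $v$,
\begin{equation}\label{confluent}
 \frac{\det\{G_{j-1}(u_i)\}_{1\leq i,j\leq N}}{\Delta(u)}
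 \longrightarrow
 \det\Bigl\{\frac{G_j^{(i)}(v)}{i!}\Bigr\}_{0\leq i,j\leq N-1}
 \qquad\text{as } u\to(v,\ldots,v).
\end{equation}
Indeed, row operations turn the left side into the determinant of the divided differences $G_{j-1}[u_1,\ldots,u_i]$.

\begin{proof}[Proof of Proposition \ref{P1}]
Fix $a>0$ and let $W=\{0<x_1<\cdots<x_n\}$. For $x\in W$, start $X$ from $(a-x_n,\ldots,a-x_1)$, and let $M_x$ be the maximum of its top particle over $[0,1]$. The process $(a-X_n,\ldots,a-X_1)$ is Dyson's Brownian motion started from $x$, and $M_x<a$ exactly when it stays in $W$ up to time $1$.

By the reflection principle and the Karlin--McGregor formula \cite{KM}, $n$ independent Brownian motions killed on leaving $W$ have transition density $\det\{\phi(x_i-y_l)-\phi(x_i+y_l)\}$ at time $1$. The Doob transform and \eqref{andreief} therefore give
\begin{equation}
 \mathbb{P}(M_x<a)
 =\int_W\det\{\phi(x_i-y_l)-\phi(x_i+y_l)\}\frac{\Delta(y)}{\Delta(x)}\,dy
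 =\frac{\det\{f_{j-1}(x_i)\}}{\Delta(x)} .
\end{equation}
With $u_i=x_i^2/2$ this reads
\begin{equation}
 \mathbb{P}(M_x<a)
 =\prod_{i=1}^n x_i\,\prod_{i<j}\frac{x_i+x_j}{2}\;
 \frac{\det\{g_{j-1}(x_i)\}}{\Delta(u)} .
\end{equation}
Let $x\to(a,\ldots,a)$. By \eqref{confluent} with $G_j(u)=g_j(\sqrt{2u})$, the right side tends to the right side of \eqref{eqP1}.

For the left side, realize $M_x$ and $M$ with the same Hermitian Brownian motion. Adding a Hermitian matrix moves the largest eigenvalue by at most the operator norm of that matrix, so $|M_x-M|\leq\max_i|a-x_i|$. This proves \eqref{eqP1} whenever $a$ is not an atom of $M$. Both sides of \eqref{eqP1} are right-continuous, so it holds for all $a>0$.
\end{proof}

\noindent
{\it Remark.} The entrance law \eqref{entrance} also comes from \eqref{confluent}. The transition density of $X^{(C,D)}$ at time $1$ is
\[
 \frac{h(z)}{h(x)}\det\{\phi(x_i-z_j)+(-1)^\delta\phi(x_i+z_j)\}
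 =c\,h(z)e^{-(|x|^2+|z|^2)/2}\,
 \frac{\det\{S(x_i^2,z_j)\}}{\Delta(x_1^2,\ldots,x_m^2)},
\]
where $S(v,w)=\sum_{k\geq0}v^kw^{2k+\delta}/(2k+\delta)!$. As $x\to0$, the last ratio tends to $c\det\{z_j^{2(i-1)+\delta}\}=c\,h(z)$. The convergence of the densities is dominated, because each $v$-derivative of $S$ is $O(e^{2w})$ for $w\geq 0$, uniformly in $0\leq v\leq1$.

\section{Proof of Proposition \ref{P2}}\label{evaluation}

The following calculus identity is classical. For $f=\sin$ it says that Rayleigh's formula and Poisson's integral for the spherical Bessel functions agree \cite[Section 10.1]{AS}.

\begin{lem}\label{parts}
If $f$ is a smooth odd function on $\mathbb{R}$, then for $k\geq0$ and $x>0$,
\begin{equation}\label{eqparts}
 \mathcal{D}^k\Bigl(\frac{f(x)}{x}\Bigr)
 =\frac{1}{2^kk!}\int_0^1(1-s^2)^kf^{(2k+1)}(xs)\,ds .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{parts}]
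The case $k=0$ holds because $f(0)=0$. Applying $\mathcal{D}$ to the integral in \eqref{eqparts} and integrating by parts, we get
\[
 \frac1x\int_0^1s(1-s^2)^kf^{(2k+2)}(xs)\,ds
 =\frac{1}{2(k+1)}\int_0^1(1-s^2)^{k+1}f^{(2k+3)}(xs)\,ds .
\]
There is no boundary term, since $f^{(2k+2)}(0)=0$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By \eqref{fg}, $f_j$ is the convolution of $\phi$ with $\sgn(y)|y|^j$, so it is smooth and odd. The function $\sgn(y)|y|^j$ equals $y^{2k+1}$ if $j=2k+1$. If $j=2k$, its $2k$th derivative is $(2k)!\sgn(y)$. Since $(\phi*\sgn)'=2\phi$, we have
\begin{equation}
 f_{2k+1}^{(2k+1)}=(2k+1)!,\qquad f_{2k}^{(2k+1)}=2\,(2k)!\,\phi .
\end{equation}
Lemma \ref{parts} now shows that $\mathcal{D}^kg_{2k+1}$ is constant. Together with $\mathcal{D}[\phi(xs)]=-s^2\phi(xs)$, it also gives
\begin{equation}\label{even}
 \mathcal{D}^ig_{2k}(a)
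 =(-1)^{i-k}\,\frac{2\,(2k)!}{2^kk!}\int_0^1s^{2i}(s^{-2}-1)^k\phi(as)\,ds,
 \qquad i\geq k .
\end{equation}

In the matrix $\{\mathcal{D}^ig_j(a)\}$, move the odd columns $j=2k+1$, $0\leq k\leq r-1$, to the front. Column $2k+1$ has a constant in row $k$ and zeros below it. Hence the determinant is a constant times the minor formed by the rows $r,\ldots,n-1$ and the even columns $j=2k$, $0\leq k\leq m-1$. Since $r\geq m-1$, formula \eqref{even} covers every entry of this minor. Taking constants out of the rows and columns and using \eqref{andreief}, we obtain
\begin{align}
 \det\{\mathcal{D}^ig_j(a)\}_{0\leq i,j\leq n-1}
 &=c\,\det\Bigl\{\int_0^1s^{2(r+i)}(s^{-2}-1)^k\phi(as)\,ds\Bigr\}_{0\leq i,k\leq m-1}
 \notag\\
 &=c\int_{0<s_1<\cdots<s_m<1}\Delta(s^2)\,\Delta(s^{-2}-1)\prod_{l=1}^m s_l^{2r}\phi(as_l)\,ds
 \notag\\
 &=c\int_{0<s_1<\cdots<s_m<1}h(s)^2e^{-a^2|s|^2/2}\,ds .
\end{align}
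Here $s^2$ and $s^{-2}-1$ are taken coordinatewise. The last step uses
\[
 \Delta(s^{-2}-1)=\Delta(s^{-2})=\pm\Delta(s^2)\prod_{l=1}^m s_l^{-2(m-1)}
\]
and $r-(m-1)=\delta$. Finally, $h$ is homogeneous and
\[
 2\deg h+m=m(2m-1+2\delta)=n(n+1)/2,
\]
so the substitution $z=as$ yields \eqref{eqP2}.
\end{proof}

\end{document}
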